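\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[An elementary descent on two diagonal quadrics]
{Counting rational points on intersections of two diagonal quadrics
by an elementary descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Tran's uniform bound
$O(B^{1/2-\delta})$, $\delta<3/392$, for the number of rational points of
height at most $B$ on a non-singular intersection of two diagonal quadrics
in $\mathbb{P}^3$. The proof iterates one explicit descent step, and it
yields $O_\varepsilon(B^\varepsilon)$.
\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

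Consider a non-singular curve $C\subset\mathbb{P}^3$ which is the complete
intersection $q=r=0$ of two quadrics with integral coefficients. The height
$H(P)$ of a rational point is the largest modulus of its coordinates, these
being taken to be coprime integers. We are interested in estimates for
$$N(B):=\sharp\{P\in C(\mathbb{Q}):H(P)\le B\}$$
whose constants are independent of $C$. Our main result concerns diagonal
forms.

\begin{thm}\label{main}
Suppose that the non-singular complete intersection $C$ is given by
\begin{equation}\label{curve}
\sum_{i=0}^3a_ix_i^2=\sum_{i=0}^3b_ix_i^2=0
\end{equation}
with integers $a_i,b_i$. Then $N(B)\ll_\varepsilon B^\varepsilon$ for all
$B\ge1$ and $\varepsilon>0$, with a constant depending on $\varepsilon$
alone.
\end{thm}

The choice $\varepsilon=1/2-\delta$ gives the main theorem of Tran
\cite[Theorem 1.3]{Tran}, where the range is $\delta<3/392$.

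\begin{cor}
For these curves $N(B)\ll_\delta B^{1/2-\delta}$ whenever $\delta<1/2$.
\end{cor}

For arbitrary $q$ and $r$, the determinant method gives
$N(B)\ll_\varepsilon B^{1/2+\varepsilon}$ (Heath-Brown \cite{HB}) and
$N(B)\ll B^{1/2}\log B$ (Salberger \cite{Sal}). To get below the exponent
$1/2$, Tran balances two different determinant estimates against a bound
for the rank of the Jacobian.

The other closely related work is that of Bombieri and Zannier \cite{BZ}.
They showed that an elliptic curve $E$ in Weierstrass form with full
rational $2$-torsion has $O_\varepsilon(\max(H(E),B)^\varepsilon)$ rational
points of height at most $B$. The Jacobian of \eqref{curve} is such a
curve, and Theorem \ref{main} can be deduced from their result by a
standard comparison of heights. So our contribution is the proof rather
than the exponent. The argument in \cite{BZ} counts points in the
Mordell--Weil lattice and relies on lower bounds for the canonical height
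due to Hindry--Silverman and Masser. Naccarato \cite{Nac} simplified and
sharpened it by using a lower bound of Petsche instead, and Dujella
\cite{Duj} extended it to number fields.

The proof in Section 2 needs no determinant method, Jacobian, rank or
canonical height. It uses Lagrange interpolation, unique factorisation, and
the fact that a plane meets $C$ in at most four points. We send the points
of $C$ in a box of size $V$ to points on $O_\varepsilon(V^\varepsilon)$
other curves \eqref{curve}, lying in boxes of size $O(V^{1/2})$. As the
family of curves is preserved, any uniform exponent can then be nearly
halved, and the trivial exponent is enough to start. This step is a form of
the classical $2$-descent of Fermat and Mordell. The idea of controlling a
curve through the points being counted is taken from \cite{HB}, and
relation \eqref{line} below is a variant of \cite[Lemma 3.4]{Tran}.

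On the way to his main theorem, Tran proves the following estimate
\cite[Theorem 1.1]{Tran}, in which $q$ and $r$ need not be diagonal.

\begin{thm}\label{rank}
If the Jacobian of $C$ has rank $\rho$, then
$$N(B)\ll m^\rho\left(B^{\frac1{2m^2}}+m^2\right)\log B$$
for all $B\ge3$ and all integers $m\ge1$, with an absolute constant.
\end{thm}

This plays no part in our proof of Theorem \ref{main}. Since it has
independent interest, we give a shortened proof in Section 3. There the
strategy remains Tran's, which comes from Heath-Brown and Testa \cite{HT}
and Salberger \cite{Sal}. The simplification is an explicit choice of
auxiliary functions, which replaces the cohomological vanishing arguments
of \cite[Section 5]{Tran}.

\section{\textbf{Proof of Theorem \ref{main}}}

By a \emph{diagonal curve} we mean a non-singular complete intersection
\eqref{curve} with rational coefficients. The equations \eqref{curve}
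define such a curve if and only if
\begin{equation}\label{smooth}
a_ib_j-a_jb_i\ne0\qquad(i\ne j).
\end{equation}
Indeed, the minors of the Jacobian matrix are $4x_ix_j(a_ib_j-a_jb_i)$. If
\eqref{smooth} holds, every point has at least three non-zero coordinates,
so some minor is non-zero. If it fails for $i,j$, there is a complex point
supported on these two coordinates, and all minors vanish there. We use two
properties of a diagonal curve $C$.
\begin{itemize}
\item[(a)] For rational points of $C$, the vectors $(x_0^2,\dots,x_3^2)$
lie in a $2$-dimensional space $W\subset\mathbb{Q}^4$, in which a non-zero
vector has at most one zero coordinate. This follows from \eqref{smooth}.
\item[(b)] A plane meets $C$ in at most four points, since $C$ is an
irreducible quartic which spans $\mathbb{P}^3$.
\end{itemize}

\begin{defi}
A box is a set $\{x\in\mathbb{Z}^4:1\le x_i\le B_i\}$ with positive
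integers $B_i$, and its size is $B_0B_1B_2B_3$. For $V\ge1$, let $M(V)$ be
the largest number of primitive vectors that lie on one diagonal curve and
in one box of size at most $V$.
\end{defi}

Clearly $M(V)\le V$. By (b), at most $16$ points of $C$ have a zero
coordinate. As $C$ is invariant under changes of sign,
\begin{equation}\label{NM}
N(B)\le 8M(B^4)+16.
\end{equation}
Everything rests on the following recursion.

\begin{prop}\label{rec}
For $V\ge1$ and $\varepsilon>0$ we have
$M(V)\ll_\varepsilon 1+V^\varepsilon M(16V^{1/2})$.
\end{prop}

To prove it, let $S$ be the set of primitive vectors on a diagonal curve
$C$ in a box of size at most $V$. We may suppose that $S$ has two distinct
elements $y$ and $w$, which we fix. Put $e_i=w_i^2/y_i^2$. Distinct
elements of $S$ have non-proportional vectors of squares, so $(y_k^2)$ and
$(w_k^2)$ form a basis of $W$. Applying (a) to the vector
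$(w_k^2-e_iy_k^2)_k$ shows that $e_0,\dots,e_3$ are distinct. Hence
$$D:=2y_0y_1y_2y_3\prod_{i<j}|w_i^2y_j^2-w_j^2y_i^2|$$
is a positive integer. The factor indexed by $i,j$ is at most
$B_i^2B_j^2$, so $D\le2V^7$.

\begin{lem}\label{descent}
Let $x\in S\setminus\{y\}$. After possibly replacing $x_0$ by $-x_0$, there
are non-zero integers $s_0,\dots,s_3$ and pairwise coprime positive
integers $z_0,\dots,z_3$ such that
\begin{equation}\label{three}
\sum_k s_kz_k^2=\sum_k e_ks_kz_k^2=0,\qquad
\sum_k s_kz_k^2\,\frac{x_k}{y_k}=0.
\end{equation}
Moreover $z_0z_1z_2z_3\le V^{1/2}$, $|s_k|\le8V^2$, and every prime factor
of $s_k$ divides $D$.
\end{lem}

\begin{proof}
Put $t_i=x_i/y_i$. Writing $(x_i^2)$ in our basis of $W$ gives
\begin{equation}\label{line}
t_i^2=\lambda+\mu e_i\qquad(0\le i\le3)
\end{equation}
with $\lambda,\mu\in\mathbb{Q}$ and $\mu\ne0$. In particular the $t_i^2$
are distinct.

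\medskip\noindent
\textbf{Step 1:} the sign of $x_0$ and the $z_k$. Let $p\nmid D$ be a
prime. The $y_i$ and the $e_i-e_j$ are $p$-adic units, so by \eqref{line}
$$n_p:=v_p(\mu)=v_p(t_i^2-t_j^2)=v_p(x_i^2y_j^2-x_j^2y_i^2)\ge0
\qquad(i\ne j).$$
Thus $L:=\prod_{p\nmid D}p^{n_p}$ divides both $x_0^2y_1^2-x_1^2y_0^2$ and
$x_2^2y_3^2-x_3^2y_2^2$. The product of these non-zero integers has modulus
at most $V^2$, whence $L\le V$.

Let $p\mid L$. The $t_i^2$ are all congruent modulo $p$, and they are units
because $x$ is primitive. As $p$ is odd, the four indices fall into two
classes, one possibly empty, according as $t_i\equiv t_3$ or
$t_i\equiv-t_3\pmod p$. For $i\ne j$ in the same class, $t_i+t_j$ is a
unit. Therefore
\begin{equation}\label{val}
v_p(t_i-t_j)=
\begin{cases}
n_p&\text{if $i\ne j$ are in the same class,}\\
0&\text{if $i,j$ are in different classes.}
\end{cases}
\end{equation}
Write $L=L_{\rm odd}L_{\rm even}$, sorting the factors $p^{n_p}$ by whether
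the two classes have odd or even size. Changing the sign of $x_0$ moves the
index $0$ to the other class for every $p\mid L$, so it interchanges
$L_{\rm odd}$ and $L_{\rm even}$. We choose the sign for which
$L_{\rm odd}\le L^{1/2}$.

Let $z_k$ be the product of $p^{n_p}$ over those $p\mid L$ for which
$\{k\}$ is a class. The $z_k$ are pairwise coprime, and
$z_0z_1z_2z_3=L_{\rm odd}\le V^{1/2}$.

\medskip\noindent
\textbf{Step 2:} the equations. Put
$$c_k=\prod_{j\ne k}(t_k-t_j)^{-1}.$$
Comparing coefficients of $T^3$ in Lagrange's formula
$T^n=\sum_kc_kt_k^n\prod_{j\ne k}(T-t_j)$ for $n=0,1,2$, we find
$$\sum_kc_k=\sum_kc_kt_k=\sum_kc_kt_k^2=0.$$
By \eqref{line} we also have $\sum_kc_ke_k=0$. So \eqref{three} holds if we
take $(s_k)$ to be a primitive integer vector proportional to
$(c_k/z_k^2)$.

\medskip\noindent
\textbf{Step 3:} the prime factors and the size of the $s_k$. If
$p\nmid DL$, then all $t_i-t_j$ and all $z_k$ are $p$-adic units, and hence
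so are all $c_k/z_k^2$. If $p\mid L$, then \eqref{val} gives the following
valuations, where $n=n_p$ and the indices are listed class by class.
$$
\begin{array}{c|c|c}
\text{sizes of the classes}&v_p(c_k)&v_p(z_k^2)\\ \hline
4,\ 0&(-3n,-3n,-3n,-3n)&(0,0,0,0)\\
2,\ 2&(-n,-n,-n,-n)&(0,0,0,0)\\
3,\ 1&(-2n,-2n,-2n,0)&(0,0,0,2n)
\end{array}
$$
Thus $v_p(c_k/z_k^2)$ is independent of $k$ for every $p\nmid D$. Since
$(s_k)$ is primitive, no such prime divides any $s_k$.

The vector $(s_kz_k^2)$ is primitive too: a prime factor of $D$ divides no
$z_k$ and not all $s_k$, while any other prime divides no $s_k$ and at most
one $z_k$. It is proportional to $(c_k)$. Multiplying $(c_k)$ by
$(y_0y_1y_2y_3)^2\prod_{i<j}(t_i-t_j)$ gives the integers
$$\pm y_k^2\prod_{\substack{i<j\\ i,j\ne k}}(x_iy_j-x_jy_i)
\qquad(0\le k\le3),$$
which have modulus at most $8V^2$. Hence $|s_k|\le|s_kz_k^2|\le8V^2$.
\end{proof}

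The possible $s_k$ are counted by a well-known application of Rankin's
trick.

\begin{lem}\label{rankin}
Let $X\ge1$ and $\eta>0$. There are $O_\eta((XD)^\eta)$ positive integers
$n\le X$ all of whose prime factors divide $D$.
\end{lem}

\begin{proof}
Give each such $n$ the weight $(X/n)^\eta\ge1$. This shows that their
number is at most $X^\eta\prod_{p\mid D}(1-p^{-\eta})^{-1}$. The factor at
$p$ is at most $p^\eta$ once $p^\eta\ge2$, and the remaining primes
contribute $O_\eta(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
Attach to each $x\in S\setminus\{y\}$ a pair $(s,z)$ as in Lemma
\ref{descent}. For a given pair, the last equation of \eqref{three} places
the point $[\pm x_0,x_1,x_2,x_3]$ of $C$ on a given plane, and this point
determines $x$. By (b), each pair therefore arises from at most four $x$.

As $D\le2V^7$, Lemma \ref{rankin} with $X=8V^2$ and $\eta=\varepsilon/72$
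leaves $O_\varepsilon(V^{\varepsilon/2})$ choices for $s$. Fix one of them.
Then $z$ is a primitive solution of
$$\sum_ks_kz_k^2=\sum_ke_ks_kz_k^2=0.$$
This is a diagonal curve by \eqref{smooth}, because $s_is_j(e_j-e_i)\ne0$
for $i\ne j$. Rounding each $z_k$ up to a power of $2$ places $z$ in one of
$O((\log2V)^4)$ boxes of size at most $16V^{1/2}$. Consequently
$$\sharp S\ll_\varepsilon1+V^{\varepsilon/2}(\log2V)^4M(16V^{1/2}),$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M(V)\ll V^\theta$ for some $\theta>0$. Then Proposition
\ref{rec} with $\varepsilon=\theta/4$ gives $M(V)\ll V^{3\theta/4}$.
Starting from $M(V)\le V$, we obtain $M(V)\ll_nV^{(3/4)^n}$ for every $n$.
Now choose $n$ with $4(3/4)^n\le\varepsilon$ and apply \eqref{NM}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{rank}}}

This section is independent of the previous one, and $q,r$ are no longer
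assumed to be diagonal. All implied constants are absolute.

\medskip\noindent
\textbf{Step 1:} descent. We may assume that $N(B)\ge9$. By B\'ezout's
theorem, the quadratic forms vanishing at nine of the counted points are
exactly the linear combinations of $q$ and $r$. By Cramer's rule we may
thus take $q,r$ to have coefficients $O(B^{16})$.

Project from one of these points and put the resulting plane cubic in
Weierstrass form, as in \cite[Chapter 8]{Cas}. This gives an isomorphism
$\phi$ over $\mathbb{Q}$ from $C$ to its Jacobian
$E:y^2=x^3+\alpha x+\beta$. Only a bounded number of rational operations
are involved. Hence we may take $\alpha,\beta$ to be integers of size
$B^{O(1)}$, and $x\circ\phi$ to be a quotient of forms of bounded degree
with integer coefficients of size $B^{O(1)}$. Discard the $O(1)$ points of
$C$ where the denominator vanishes. The remaining counted points satisfy
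$\log H(x(\phi(P)))\ll\log B$.

By the theorems of Mordell--Weil and Mazur, these points fall into at most
$16m^\rho$ classes according to the image of $\phi(P)$ in
$E(\mathbb{Q})/mE(\mathbb{Q})$. Fix a class $K$ and a point $R\in K$, and
consider the morphism of degree $m^2$
$$\pi:E\to C,\qquad\pi(Q)=\phi^{-1}(mQ+\phi(R)).$$
For each $P\in K$ choose $Q\in E(\mathbb{Q})$ with $\pi(Q)=P$. The
canonical height $\hat h$ is a non-negative quadratic form which differs
from $\frac12\log H(x(\cdot))$ by $O(\log(2+|\alpha|+|\beta|))$; see
\cite{Sil}. Thus
$$m^2\hat h(Q)\le2\hat h(\phi(P))+2\hat h(\phi(R))\ll\log B.$$
It follows that $x(Q)=[u,v]\in\mathbb{P}^1$ with coprime integers $u,v$ of
modulus at most $B^A$, for an absolute constant $A$.

\medskip\noindent
\textbf{Step 2:} a non-zero determinant. Let $d\ge\log B$ be an integer.
The homogeneous coordinate ring of $C$ has dimension $4d$ in degree $d$.
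Choose a basis $F_1,\dots,F_{4d}$ of monomials for this space, and consider
the $s=4dm^2$ products
\begin{equation}\label{sections}
F_j(\pi(Q))\,u^kv^{m^2-1-k}\qquad(1\le j\le4d,\quad0\le k<m^2).
\end{equation}
They are sections of the line bundle
$\pi^*\mathcal{O}(d)\otimes x^*\mathcal{O}(m^2-1)$ on $E$, whose degree is
$s+2(m^2-1)<2s$.

These sections are linearly independent. Indeed, if $2mQ\ne0$, then $x$
takes $m^2$ distinct values on the fibre $Q+E[m]$ of $\pi$. A relation
$\sum_{k<m^2}G_k(\pi(Q))x(Q)^k=0$, with forms $G_k$ of degree $d$,
therefore forces every $G_k$ to vanish on $C$.

Suppose that $\sharp K\ge2s$. Then no non-zero section vanishes at all the
chosen points $Q$. So there are $s$ of them at which the values
\eqref{sections}, computed with coprime integer coordinates, form a matrix
with determinant $\Delta\in\mathbb{Z}\setminus\{0\}$. Estimating the
entries gives
\begin{equation}\label{upper}
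\log|\Delta|\le s\log s+s(d+Am^2)\log B.
\end{equation}

\medskip\noindent
\textbf{Step 3:} divisibility. Let $M_q,M_r$ be the Hessian matrices of
$q,r$. Let $\Pi$ be the product of $6(4\alpha^3+27\beta^2)$ and the
discriminant of the binary quartic $\det(XM_q+YM_r)$. Then $\Pi\ne0$ and
$\log|\Pi|\ll\log B$. For $p\nmid\Pi$, the equations of $C$ and $E$ define
elliptic curves over $\mathbb{Z}_p$. Such a curve is the N\'eron model of
its generic fibre \cite[\S1.2, Proposition 8]{BLR}, so $\pi$ extends over
$\mathbb{Z}_p$. The map $x:E\to\mathbb{P}^1$ is also defined over
$\mathbb{Z}_p$.

Hence, on each of the $N_p=\sharp E(\mathbb{F}_p)$ residue discs, the row
\eqref{sections} is a unit times $\sum_{i\ge0}\tau^i\mathbf{g}_i$. Here
$\tau\in p\mathbb{Z}_p$ is the value at $Q$ of a local parameter, and the
vectors $\mathbf{g}_i\in\mathbb{Z}_p^s$ depend only on the disc. Expand
$\Delta$ by multilinearity. In a non-zero term, rows from the same disc
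use distinct exponents $i$. If the discs contain $l_1,\dots,l_{N_p}$ rows,
then Cauchy's inequality gives
$$v_p(\Delta)\ge\sum_j\binom{l_j}{2}\ge\frac{s^2}{2N_p}-\frac s2.$$
By Hasse's theorem $1/N_p=1/p+O(p^{-3/2})$. Splitting at $p=\log B$ shows
that $\sum_{p\mid\Pi}(\log p)/p\le\log\log B+O(1)$. Summing over the primes
$p\le s$ with $p\nmid\Pi$, and using the estimates of Mertens and
Chebyshev, we get
\begin{equation}\label{lower}
\log|\Delta|\ge\frac{s^2}{2}\bigl(\log s-\log\log B-O(1)\bigr).
\end{equation}
Together, \eqref{upper} and \eqref{lower} yield
$$\log s\le\frac{\log B}{2m^2}+\frac{A\log B}{2d}+\log\log B+O(1).$$
Since $d\ge\log B$, this means that $s\le\kappa B^{1/(2m^2)}\log B$ for an
absolute constant $\kappa>0$. That inequality fails for
$$d=\left\lceil\log B+\kappa m^{-2}B^{\frac1{2m^2}}\log B\right\rceil.$$
With this $d$ we must therefore have
$$\sharp K<2s=8dm^2\ll\left(B^{\frac1{2m^2}}+m^2\right)\log B.$$
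Summing over the classes $K$ proves Theorem \ref{rank}. \qed

\end{document}
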